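\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs,geometry,tikz,hyperref}
\usetikzlibrary{arrows.meta,positioning}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Kin}{K_n^{\mathrm{in}}}
\newcommand{\Kbd}{K_n^{\mathrm{bd}}}
\let\leq\leqslant
\let\geq\geqslant
\newcommand*{\eq}{\mathrel{\overset{\mathrm{def}}{=}}}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}\par\smallskip}

\title{The Zaporozhets--Tarasov Inequality for Random Polygons\\
with an Arbitrary Number of Vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

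\begin{document}
\maketitle

\begin{abstract}
We prove that, in every planar convex body, the convex hull of $n$ uniform
boundary points has larger mean perimeter (for $n\geq2$) and larger mean area
(for $n\geq3$) than the convex hull of $n$ uniform interior points. The case
$n=2$ is the Zaporozhets--Tarasov inequality. The comparison follows from optimal
lower bounds: on average, the boundary polygon has more than $\frac{n-1}{n+1}$ of
the perimeter of the body and more than $1-\frac{4-2^{2-n}}{n+1}$ of its area.
Both constants are approached by thin rectangles. The main new ingredients are
two inequalities for chords subtending a fixed fraction of the boundary. No
assumption on centroids and no computer verification are needed.
\end{abstract}

\noindent\textbf{Keywords:} convex body, random polygon, boundary, mean distance,
Sylvester's problem, zonoid trimmed region.

\section{Introduction}\label{sec:introduction}

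Do random points on the boundary of a convex body span a larger set, on average,
than random points inside it? For two points this is the conjecture of
D.~N.~Zaporozhets and A.~S.~Tarasov on mean distances. The size of a convex hull
is a convex function of each point, so one would like to compare the two uniform
measures in the convex order. This is impossible whenever their centroids differ.

A.~S.~Lotnikov~\cite{Lotnikov2025} settled the two-point problem for centrally
symmetric planar bodies. The general planar case was proved independently by
M.~Kukushkin~\cite{Kukushkin} and E.~Shen~\cite{Shen1}. Both proofs rest on
identities for the Gini mean difference that are specific to two points. In
dimensions $d\geq3$ the conjecture is false~\cite{Shen1,Lotnikov2026}.

A second approach separates the two mean distances by a multiple of the
perimeter. Bonnet, Gusakova, Th\"ale, and Zaporozhets~\cite{BGTZ} showed that the
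interior mean distance is less than $P(K)/6$, and Shen~\cite{Shen2} showed that
the boundary mean distance is greater than $P(K)/6$.

For more points, the interior problem is classical. Blaschke~\cite{Blaschke} found
the extremal bodies for the mean area of a random triangle, and Dalla and
Larman~\cite{DallaLarman} proved that triangles maximize the normalized mean area
of the convex hull of $n$ points for every $n$. A.~S.~Tokmachev~\cite{Tokmachev2026}
considered the comparison with the boundary for any number of points, under the
hypothesis that the two centroids coincide. Whether this hypothesis can be
removed is one of the questions that conclude~\cite{Kukushkin}.

Here we remove it for the two basic functionals of a random polygon, perimeter
and area, and we find the best lower bounds on the boundary side for every $n$.
As a special case we obtain a short proof of the planar Zaporozhets--Tarasov
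inequality and of Shen's bound.

Several ideas are borrowed. Splitting the boundary into two monotone arcs,
conditioning on a pair of tangent directions, and the treatment of equality come
from~\cite{Shen2}. That paper uses the median of three tangent directions. We use
instead the point dividing an arc in a prescribed ratio, which makes every $n$
accessible. The decomposition of the boundary measure into endpoints of parallel
chords is a form of Cauchy's formula and is used in~\cite{MRTY}. The trimmed
regions below were introduced in~\cite{KoshevoyMosler}; see also~\cite{HSW}.
They are applied to interior random polytopes, together with the Brunn--Minkowski
inequality, in~\cite{Monotonicity}.

\subsection{Notations and conventions}

A convex body is a compact convex set $K\subset\R^2$ with nonempty interior. The
perimeter of a segment is twice its length. We write $e_t\eq(-\sin t,\cos t)$.
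Cauchy's formula says that the perimeter of a compact convex set is the integral
over $t\in[0,\pi]$ of its width in the direction $e_t$. In particular,
\begin{equation}\label{eq:cauchy}
 |z|=\frac12\int_0^\pi|\langle z,e_t\rangle|\dd t,\qquad z\in\R^2.
\end{equation}

\begin{definition}[regular angle]
An angle $t$ is \emph{regular} if $\partial K$ contains no segment orthogonal
to $e_t$. All but countably many angles are regular.
\end{definition}

\begin{center}\small
\begin{tabular}{@{}p{28mm}p{108mm}@{}}
\toprule
notation & meaning\\
\midrule
$|K|,\ P,\ w(t)$ & the area of $K$, its perimeter $P=P(K)$, and its width in the
direction $e_t$\\
$I_j,\ B_j$ & independent uniform points in $K$ and on $\partial K$\\
$\Kin,\ \Kbd$ & $\conv(I_1,\dots,I_n)$ and $\conv(B_1,\dots,B_n)$\\
$\gamma$ & a $1$-periodic counterclockwise parametrization of $\partial K$ with
constant speed\\
$\alpha$ & the tangent angle: $\gamma'=P(\cos\alpha,\sin\alpha)$ almost everywhere;
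$\alpha$ is nondecreasing and right-continuous, and $\alpha(s+1)=\alpha(s)+2\pi$\\
$k_\beta(u)$ & $\min\{u,\,1-u,\,\beta,\,1-\beta\}$\\
$U_1,U_2$ & independent uniform points of $[0,1]$\\
\bottomrule
\end{tabular}
\end{center}

\subsection{Structure of the paper}

Section~\ref{sec:statement} states the results. Section~\ref{sec:geometry}
reduces them to one-dimensional inequalities, which are proved in
Section~\ref{sec:one-dimensional}. Section~\ref{sec:completion} assembles the
proof as in Figure~\ref{fig:map}, and Section~\ref{sec:conclusion} lists what
remains open. A description of the boundary of a trimmed region is postponed to
Appendix~\ref{app:trimmed}.

\begin{figure}[ht]\centering
\begin{tikzpicture}[node distance=6mm,
 box/.style={draw,rounded corners,align=center,inner sep=4pt,font=\small},
 arr/.style={-{Stealth[length=2mm]},thick}]
\node[box] (main) {Theorem~\ref{thm:main}};
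\node[box,below=of main] (arcs) {Theorem~\ref{thm:arcs}: chords and caps};
\node[box,right=of arcs] (int) {Lemma~\ref{lem:interior}: concave densities};
\node[box,below=of arcs] (gr) {Lemma~\ref{lem:graphs}: two graphs};
\node[box,left=of gr] (tan) {Lemma~\ref{lem:angles}: tangent angles};
\node[box,right=of gr] (cov) {Covariance Lemma~\ref{lem:cov}};
\draw[arr] (arcs)--(main); \draw[arr] (int)--(main);
\draw[arr] (tan)--(arcs); \draw[arr] (gr)--(arcs);
\draw[arr] (cov)--(gr); \draw[arr] (cov)--(int);
\end{tikzpicture}
\caption{Dependencies between the statements.}\label{fig:map}
\end{figure}

\section{Statement of the result}\label{sec:statement}

\begin{theorem}[random polygons]\label{thm:main}
Let $K$ be a planar convex body. For every $n\geq2$,
\begin{equation}\label{eq:main-per}
 \frac{\E\,P(\Kin)}{P(K)}<\frac{n-1}{n+1}<\frac{\E\,P(\Kbd)}{P(K)}.
\end{equation}
For every $n\geq3$,
\begin{equation}\label{eq:main-area}
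 \frac{\E\,|\Kin|}{|K|}<1-\frac{4-2^{2-n}}{n+1}<\frac{\E\,|\Kbd|}{|K|}.
\end{equation}
Both inequalities in \eqref{eq:main-per} and the second inequality in
\eqref{eq:main-area} have the best possible constants.
\end{theorem}

For $n=2$ and $n=3$, formula~\eqref{eq:main-per} is equivalent to the known bounds
$\E|I_1-I_2|<P/6<\E|B_1-B_2|$ of~\cite{BGTZ,Shen2}.

The boundary estimates come from a statement that involves no sampling. For
$0<\beta<1$, define the mean chord length and the mean cap area of arcs of
relative length $\beta$:
\[
 c(\beta)\eq\int_0^1|\gamma(s+\beta)-\gamma(s)|\dd s,\qquad
 a(\beta)\eq\int_0^1\bigl|\conv\gamma([s,s+\beta])\bigr|\dd s.
\]

\begin{theorem}[chords and caps]\label{thm:arcs}
For every planar convex body $K$,
\begin{align}
 c(\beta)&\geq\beta(1-\beta)\,P, &&0<\beta<1,\label{eq:chord}\\
 \int_0^r a(\beta)\dd\beta&<\frac23\,r^3\,|K|, &&0<r\leq\tfrac12.\label{eq:cap}
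\end{align}
Inequality \eqref{eq:chord} is strict on a nonempty open set of values of $\beta$.
\end{theorem}

Inequality~\eqref{eq:chord} is a reverse form of the theorem of
L\"uk\H{o}~\cite{Luko}, according to which the circle maximizes $c(\beta)/P$.

\begin{remark}[limiting sharpness]\label{rem:sharp}
Let $K=[0,1]\times[0,\delta]$ with $\delta\downarrow0$. The laws of $I_1$ and $B_1$
both converge to the uniform law on a unit segment. The range of $j$ uniform
points of $[0,1]$ has mean $(j-1)/(j+1)$, so both ratios in \eqref{eq:main-per}
tend to $(n-1)/(n+1)$.

For the area, divide the second coordinate by $\delta$. The law of $B_1$ then
converges to the uniform law on two opposite sides of the unit square. If both
sides receive points, the area of the hull is half the sum of the two ranges;
otherwise it is zero. Hence
\[
 \frac{\E\,|\Kbd|}{|K|}\longrightarrow
 2^{-n}\sum_{j=1}^{n-1}\binom nj\frac{j-1}{j+1}=1-\frac{4-2^{2-n}}{n+1}.
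\]
\end{remark}

\subsection*{Idea of the proof}

The sides of $\Kbd$ are chords whose arcs have a known distribution, so everything
depends on the functions $c$ and $a$.

Projection onto a line expresses $c(\beta)$ through the trapezoidal function
$k_\beta$. Up to a constant factor, this function is the density of
$\beta U_1+(1-\beta)U_2$. The point dividing an arc in a fixed ratio does not
depend on the direction of projection. We can therefore integrate over directions
first, and what remains is the elementary inequality
$\cos p+\cos q\geq1+\cos(p+q)$.

For the area we consider the curve traced by the centroids of arcs of relative
length $r$. It bounds a convex body whose area encodes $\int_0^ra$ and whose
support function is concave in the boundary measure. Minkowski's inequality
reduces the estimate to the measures carried by endpoints of parallel chords. For
those measures the area is a \emph{linear} functional of the chord length.

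\section{Geometric reduction to one-dimensional problems}\label{sec:geometry}

\begin{proposition}[reduction to arcs]\label{prop:reduction}
Theorem~\ref{thm:arcs} implies the second inequalities in \eqref{eq:main-per} and
\eqref{eq:main-area}.
\end{proposition}

\begin{proof}
Write $B_j=\gamma(s_j)$ with $s_j$ uniform on $\R/\mathbb Z$. The gap from $s_j$ to
the next sample point is independent of $s_j$ and has density
$(n-1)(1-\beta)^{n-2}$. The perimeter of $\Kbd$ is the sum of the $n$ corresponding
chords, and $K\setminus\Kbd$ consists, up to a null set, of the $n$ corresponding
caps. Thus
\begin{align*}
 \E\,P(\Kbd)&=n(n-1)\int_0^1(1-\beta)^{n-2}c(\beta)\dd\beta,\\
 |K|-\E\,|\Kbd|&=n(n-1)\int_0^1(1-\beta)^{n-2}a(\beta)\dd\beta.
\end{align*}
By Theorem~\ref{thm:arcs}, the first expression is strictly greater than
\[
 P\,n(n-1)\int_0^1\beta(1-\beta)^{n-1}\dd\beta=\frac{n-1}{n+1}P.
\]

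Let $n\geq3$ and set $v(\beta)\eq(1-\beta)^{n-2}-\beta^{n-2}$. Complementary caps
fill $K$, so $a(\beta)+a(1-\beta)=|K|$ and
\[
 \int_0^1(1-\beta)^{n-2}a(\beta)\dd\beta
 =\int_0^{1/2}v(\beta)a(\beta)\dd\beta+\frac{2^{1-n}}{n-1}|K|.
\]
Since $v(\frac12)=0$ and $v'<0$, integration by parts and \eqref{eq:cap} give
\[
 \int_0^{1/2}va\dd\beta=\int_0^{1/2}(-v'(r))\int_0^ra(\beta)\dd\beta\dd r
 <2|K|\int_0^{1/2}\beta^2v(\beta)\dd\beta.
\]
The last integral equals
\[
 \frac2{(n-1)n(n+1)}-2^{1-n}\left(\frac1{n(n-1)}+\frac1{2(n+1)}\right).
\]
Substitution yields $|K|-\E|\Kbd|<\frac{4-2^{2-n}}{n+1}|K|$.
\end{proof}

We next express $c$ through projections. Let $F_t$ be the distribution function of
$\langle B_1,e_t\rangle$.

\begin{proposition}[chords and projections]\label{prop:chord}
For $0<\beta<1$,
\begin{equation}\label{eq:c-crofton}
 c(\beta)=\int_0^\pi\!\int_\R k_\beta(F_t(\xi))\dd\xi\dd t.
\end{equation}
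\end{proposition}

\begin{proof}
Put $x(s)=\langle\gamma(s),e_t\rangle$. By convexity, $\{s:x(s)\leq\xi\}$ is an arc
of $\R/\mathbb Z$, possibly empty or full, of length $F_t(\xi)$. The symmetric
difference of an arc of length $u$ and its rotation by $\beta$ has measure
$2k_\beta(u)$. Therefore
\[
 \int_0^1|x(s+\beta)-x(s)|\dd s
 =\int_\R\int_0^1\bigl|\mathbf 1_{\{x(s+\beta)\leq\xi\}}
   -\mathbf 1_{\{x(s)\leq\xi\}}\bigr|\dd s\dd\xi
 =2\int_\R k_\beta(F_t(\xi))\dd\xi.
\]
It remains to apply \eqref{eq:cauchy}.
\end{proof}

The function $a$ is encoded by the following convex set.

\begin{definition}[trimmed region]
For a compactly supported probability measure $\mu$ on $\R^2$ and $0<r<1$, set
\[
 M_r(\mu)\eq\left\{\frac1r\int x\,\varphi(x)\,\mu(\dd x):\
 0\leq\varphi\leq1,\ \int\varphi\dd\mu=r\right\}.
\]
\end{definition}

This set is compact and convex, and its support function is
\begin{equation}\label{eq:support}
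 h_{M_r(\mu)}(e)=\min_{\xi\in\R}
 \left(\xi+\frac1r\int(\langle x,e\rangle-\xi)_+\,\mu(\dd x)\right).
\end{equation}
Indeed, $(\langle x,e\rangle-\xi)\varphi\leq(\langle x,e\rangle-\xi)_+$ for every
admissible $\varphi$. Equality holds when $\varphi=1$ above the level $\xi$ and
$\varphi=0$ below it, and such a $\varphi$ is admissible if $\xi$ is an upper
$r$-quantile and the value on the level itself is chosen suitably.

\begin{lemma}[boundary of a trimmed region]\label{lem:trimmed}
Let $\zeta$ be a continuous $1$-periodic counterclockwise parametrization of
$\partial K$, injective on $[0,1)$, and let $\mu$ be the law of $\zeta(U_1)$. Then
$M_r(\mu)$ is a convex body, and the $C^1$ curve
\[
 \zeta_r(s)\eq\frac1r\int_s^{s+r}\zeta(p)\dd p
\]
runs once counterclockwise over its boundary.
\end{lemma}

The proof is given in Appendix~\ref{app:trimmed}.

\begin{proposition}[caps and trimmed regions]\label{prop:cap}
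If $\mu_{\mathrm{bd}}$ is the law of $B_1$, then
\begin{equation}\label{eq:M-area}
 |M_r(\mu_{\mathrm{bd}})|=|K|-\frac2{r^2}\int_0^ra(\beta)\dd\beta.
\end{equation}
\end{proposition}

\begin{proof}
Let $D(\beta)\eq\int_0^1\det(\gamma(s),\gamma(s+\beta))\dd s$; this function is odd.
By Green's formula, the cap over $[s,s+\beta]$ has area
\[
 \frac12\int_s^{s+\beta}\det(\gamma,\gamma')\dd p
 -\frac12\det(\gamma(s),\gamma(s+\beta)).
\]
Averaging over $s$ gives $D(\beta)=2\beta|K|-2a(\beta)$. By Lemma~\ref{lem:trimmed},
\begin{align*}
 |M_r(\mu_{\mathrm{bd}})|
 &=\frac1{2r^2}\int_0^r\!\int_0^1
   \det\bigl(\gamma(s+p),\gamma(s+r)-\gamma(s)\bigr)\dd s\dd p\\
 &=\frac1{2r^2}\int_0^r\bigl(D(r-p)+D(p)\bigr)\dd p
  =\frac1{r^2}\int_0^rD(p)\dd p,
\end{align*}
which is \eqref{eq:M-area}.
\end{proof}

\section{One-dimensional comparisons}\label{sec:one-dimensional}

We start with a form of Chebyshev's inequality, which will be used twice. Call a
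function $k$ on $[0,1]$ \emph{symmetric} if $k(u)=k(1-u)$.

\begin{lemma}[covariance lemma]\label{lem:cov}
Let $k$ be continuous, concave, symmetric, and nonconstant on $[0,1]$. Let $g$ be
convex and integrable on $(0,1)$, but not affine. Then
\[
 \int_0^1kg\dd u<\int_0^1k\dd u\int_0^1g\dd u.
\]
\end{lemma}

\begin{proof}
Replacing $g$ by $\tilde g(u)=\frac12(g(u)+g(1-u))$ changes none of the integrals.
The function $\tilde g$ is not constant, since otherwise $g$ would be both convex
and concave. On $(0,\frac12)$, the function $k$ is nondecreasing, $\tilde g$ is
nonincreasing, and neither is constant. Hence
$(k(u)-k(u'))(\tilde g(u)-\tilde g(u'))\leq0$ there, with strict inequality for $u$
near $0$ and $u'$ near $\frac12$. Integrating over $(0,\frac12)^2$ proves the claim.
\end{proof}

\begin{lemma}[concave densities]\label{lem:interior}
Let $\rho$ be a continuous concave probability density on an interval of length $w$,
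vanishing at the endpoints, and let $F$ be its distribution function. If $k$ is as
in Lemma~\ref{lem:cov} and $k(0)=0$, then
\[
 \int_\R k(F(\xi))\dd\xi<w\int_0^1k(u)\dd u.
\]
\end{lemma}

\begin{proof}
Let $Q=F^{-1}$, so that $Q'=1/\rho(Q)$ on $(0,1)$. The function $\rho(Q)^2$ is
locally Lipschitz, and its derivative $2\rho'(Q)$ is nonincreasing. Thus
$\rho(Q)^2$ is concave. Since $x\mapsto x^{-1/2}$ is convex and decreasing, $Q'$ is
convex. It is unbounded, so it is not affine. Now
$\int k(F)\dd\xi=\int_0^1kQ'\dd u$ and $\int_0^1Q'\dd u=w$, and
Lemma~\ref{lem:cov} applies.
\end{proof}

The next lemma is the core of the perimeter estimate. For a regular angle $t$, let
\[
 J_t\eq\{s\in\R:\ t<\alpha(s)<t+\pi\}.
\]
This is the parameter interval on which $\langle\gamma,e_t\rangle$ increases from its
minimum to its maximum. Denote its left endpoint by $s_t$ and its length by
$\lambda_t$. Then $\lambda_t>0$ and $\lambda_t+\lambda_{t+\pi}=1$. Set
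\begin{equation}\label{eq:V}
 V_\beta(t)\eq\int_{J_t}k_\beta\!\left(\frac{s-s_t}{\lambda_t}\right)
 \sin(\alpha(s)-t)\dd s.
\end{equation}

\begin{lemma}[tangent angles]\label{lem:angles}
For $0<\beta<1$,
\begin{equation}\label{eq:angles}
 \int_0^{2\pi}\lambda_tV_\beta(t)\dd t\geq\beta(1-\beta).
\end{equation}
If equality holds for every $\beta$, then $K$ is a polygon.
\end{lemma}

\begin{proof}
\step{Step 1: two points instead of a weight.}
The variable $\beta U_1+(1-\beta)U_2$ has the trapezoidal density
$k_\beta/(\beta(1-\beta))$ on $[0,1]$. Rescaling $[0,1]$ to $J_t$, we obtain
\begin{equation}\label{eq:two-points}
 \lambda_tV_\beta(t)=\beta(1-\beta)\iint_{J_t\times J_t}
 \sin\bigl(m(s_1,s_2)-t\bigr)\dd s_1\dd s_2,
\end{equation}
where
\[
 m(s_1,s_2)\eq\alpha\bigl(\beta s_1+(1-\beta)s_2\bigr).
\]
The angle $m$ does not depend on $t$.

\step{Step 2: integration over directions.}
Integrate \eqref{eq:two-points} over $t\in[0,2\pi)$. The integrand is nonnegative.
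Both it and the set $\{(t,s_1,s_2):s_1,s_2\in J_t\}$ are invariant under the shift by
$(2\pi,1,1)$. We may therefore replace the restriction $t\in[0,2\pi)$ by
$s_1\in[0,1)$ and integrate first in $t\in\R$.

Fix $s_1,s_2$, and let $\alpha_-\leq\alpha_+$ be the values
$\alpha(s_1),\alpha(s_2)$ in increasing order. Both points belong to $J_t$ exactly
when $\alpha_+-\pi<t<\alpha_-$. This requires $\alpha_+-\alpha_-<\pi$, and in that case
\[
 \int_{\alpha_+-\pi}^{\alpha_-}\sin(m-t)\dd t=\cos p+\cos q,
 \qquad p\eq m-\alpha_-,\quad q\eq\alpha_+-m.
\]
Monotonicity of $\alpha$ gives $p,q\geq0$. Since also $p+q<\pi$,
\begin{equation}\label{eq:trig}
 \cos p+\cos q-1-\cos(p+q)
 =4\cos\frac{p+q}2\,\sin\frac p2\,\sin\frac q2\geq0.
\end{equation}
Thus the integral in $t$ is at least $1+\cos(\alpha(s_2)-\alpha(s_1))$.

\step{Step 3: integration over pairs.}
For fixed $s_1$, the set $\{s_2:-\pi\leq\alpha(s_2)-\alpha(s_1)<\pi\}$ is an interval
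of length one. The function $1+\cos(\alpha(s_2)-\alpha(s_1))$ is $1$-periodic in
$s_2$, and it vanishes where the difference of the angles is $-\pi$. Consequently,
\begin{align*}
 \frac1{\beta(1-\beta)}\int_0^{2\pi}\lambda_tV_\beta(t)\dd t
 &\geq\int_0^1\!\int_0^1\bigl(1+\cos(\alpha(s_2)-\alpha(s_1))\bigr)\dd s_1\dd s_2\\
 &=1+\frac1{P^2}\left|\int_0^1\gamma'(s)\dd s\right|^2=1.
\end{align*}

\step{Step 4: equality.}
Suppose that \eqref{eq:angles} is an equality for all $\beta$. By \eqref{eq:trig}
and Fubini's theorem, the set of triples $s_1<s<s_2$ with
\[
 \alpha(s_1)<\alpha(s)<\alpha(s_2)<\alpha(s_1)+\pi
\]
has measure zero. By right-continuity of $\alpha$, this set is empty. Hence every
interval of length less than $\pi$ contains at most two values of $\alpha$. So
$\alpha$ takes finitely many values on $[0,1]$, and $K$ is a polygon.
\end{proof}

For the area estimate, let $\mu_t$ be the image under $\gamma$ of the probability
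measure
\[
 \frac{|\langle\gamma'(s),e_t\rangle|}{2w(t)}\dd s\quad\text{on }[0,1).
\]
To sample from $\mu_t$, choose a uniformly distributed line orthogonal to $e_t$ and
meeting $K$, and take one of the two endpoints of its chord with equal
probabilities.

\begin{lemma}[two graphs]\label{lem:graphs}
If $t$ is regular and $0<r\leq\frac12$, then
\[
 |M_r(\mu_t)|>\left(1-\frac{4r}3\right)|K|.
\]
\end{lemma}

\begin{proof}
\step{Step 1: parametrization.}
Trimmed regions commute with affine maps. After an affine map of determinant one,
we may assume that the chords are vertical and
\[
 K=\{(y,z):0\leq y\leq1,\ z_-(y)\leq z\leq z_+(y)\}.
\]
The function $\ell\eq z_+-z_-$ is concave and $\int_0^1\ell\dd y=|K|$. Regularity
gives $\ell(0)=\ell(1)=0$, so $\ell$ is not affine. The measure $\mu_t$ is the law
of $\zeta(U_1)$, where $\zeta=(y,z)$ is $1$-periodic and
\[
 \zeta(s)=\begin{cases}
 (2s,\ z_-(2s)),&0\leq s\leq\frac12,\\
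 (2-2s,\ z_+(2-2s)),&\frac12\leq s\leq1.
 \end{cases}
\]

\step{Step 2: the area is linear in $\ell$.}
Write $\zeta_r=(y_r,z_r)$. By Lemma~\ref{lem:trimmed} and Green's formula,
\begin{equation}\label{eq:linear}
 |M_r(\mu_t)|=-\int_0^1z_r(s)y_r'(s)\dd s
 =-\int_0^1z(s)\,\E\,y'\bigl(s+r(U_2-U_1)\bigr)\dd s.
\end{equation}
The derivative $y'$ equals $2$ on $(0,\frac12)$ and $-2$ on $(-\frac12,0)$ and
$(\frac12,1)$. For $p\geq0$,
\[
 \mathbb P\{r(U_2-U_1)>p\}=\tfrac12(1-p/r)_+^2.
\]
Since $r\leq\frac12$, the expectation in \eqref{eq:linear} equals $2\omega(2s)$ for
$0<s<\frac12$, where
\[
 \omega(y)\eq1-\left(1-\frac y{2r}\right)_+^2-\left(1-\frac{1-y}{2r}\right)_+^2.
\]
By symmetry it equals $-2\omega(2-2s)$ for $\frac12<s<1$. Hence
\[
 |M_r(\mu_t)|=\int_0^1\ell(y)\,\omega(y)\dd y.
\]

\step{Step 3: comparison.}
The function $\omega$ is concave, symmetric, and nonconstant, and
$\int_0^1\omega\dd y=1-4r/3$. Lemma~\ref{lem:cov} with $k=\omega$ and $g=-\ell$
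finishes the proof.
\end{proof}

\section{Completion of the proof}\label{sec:completion}

\begin{proof}[Proof of Theorem~\ref{thm:arcs}]
\step{Step 1: the chord inequality.}
Let $t$ be regular. Let $G_t$ and $\widetilde G_t$ be the distribution functions of
$\langle\gamma(s),e_t\rangle$ for $s$ uniform on $J_t$ and on $J_{t+\pi}$,
respectively. Then $F_t=\lambda_tG_t+\lambda_{t+\pi}\widetilde G_t$, and concavity of
$k_\beta$ gives
\begin{equation}\label{eq:split}
 k_\beta(F_t)\geq\lambda_tk_\beta(G_t)+\lambda_{t+\pi}k_\beta(\widetilde G_t).
\end{equation}
On $J_t$, substitute $\xi=\langle\gamma(s),e_t\rangle$. Then
$G_t(\xi)=(s-s_t)/\lambda_t$ and $\dd\xi=P\sin(\alpha(s)-t)\dd s$, so
\[
 \int_\R k_\beta(G_t)\dd\xi=PV_\beta(t).
\]
Since $\widetilde G_t(\xi)=1-G_{t+\pi}(-\xi)$ and $k_\beta$ is symmetric, the
corresponding integral for $\widetilde G_t$ is $PV_\beta(t+\pi)$.
Proposition~\ref{prop:chord} and Lemma~\ref{lem:angles} now give
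\[
 c(\beta)\geq P\int_0^{2\pi}\lambda_tV_\beta(t)\dd t\geq\beta(1-\beta)P.
\]

\step{Step 2: strictness.}
As $c$ is continuous, it is enough to exclude equality for all $\beta$
simultaneously. In that case $K$ is a polygon by Lemma~\ref{lem:angles}, and
\eqref{eq:split} is an equality for almost all $(\beta,t,\xi)$. The function
$\int_0^1k_\beta(u)\dd\beta=u(1-u)$ is strictly concave. Hence $G_t=\widetilde G_t$
for almost every $t$.

Choose an open interval of regular angles. On it, the number $\lambda=\lambda_t$
and the vertex minimizing $\langle\cdot,e_t\rangle$ do not change. Let
$\tau,\tilde\tau$ be the unit vectors along the two sides issuing from this vertex,
with $\tau$ corresponding to $J_t$. The initial slopes of $G_t$ and $\widetilde G_t$
are
\[
 \frac1{\lambda P\langle\tau,e_t\rangle}\qquad\text{and}\qquad
 \frac1{(1-\lambda)P\langle\tilde\tau,e_t\rangle}.
\]
Their equality for almost all $t$ in an interval forces
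$\lambda\tau=(1-\lambda)\tilde\tau$. This is impossible, since $\tau$ and
$\tilde\tau$ are linearly independent.

\step{Step 3: the cap inequality.}
By \eqref{eq:cauchy}, $\int_0^\pi|\langle\gamma',e_t\rangle|\dd t=2P$. Thus
\[
 \mu_{\mathrm{bd}}=\int_0^\pi\mu_t\,\frac{w(t)}P\dd t,
 \qquad\int_0^\pi\frac{w(t)}P\dd t=1.
\]
Put $M=M_r(\mu_{\mathrm{bd}})$ and $M^t=M_r(\mu_t)$. Formula~\eqref{eq:support} is a
minimum of affine functionals of the measure, so
\[
 h_M\geq\int_0^\pi h_{M^t}\,\frac{w(t)}P\dd t.
\]
Let $S_M$ be the length measure of $M$ on the unit circle, and let
$V(L,M)=\frac12\int h_L\dd S_M$ be the mixed area. We have $V(M,M)=|M|$, and
Minkowski's inequality~\cite[Section~7.2]{Schneider} states that
$V(L,M)\geq\sqrt{|L|\,|M|}$. Together with Lemma~\ref{lem:graphs}, this yields
\[
 |M|\geq\int_0^\pi V(M^t,M)\,\frac{w(t)}P\dd t
 >\sqrt{\left(1-\frac{4r}3\right)|K|\,|M|}.
\]
Hence $|M|>(1-4r/3)|K|$. By Proposition~\ref{prop:cap}, this is \eqref{eq:cap}.
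\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The boundary estimates follow from Theorem~\ref{thm:arcs} and
Proposition~\ref{prop:reduction}. Their sharpness, and that of the first inequality
in \eqref{eq:main-per}, was shown in Remark~\ref{rem:sharp}.

For regular $t$, the density of $\langle I_1,e_t\rangle$ is proportional to the chord
length. It is therefore concave and vanishes at the ends of its support. If $F$ is
its distribution function, the mean width of $\Kin$ in the direction $e_t$ is
\[
 \int_\R k(F(\xi))\dd\xi,\qquad k(u)=1-u^n-(1-u)^n.
\]
By Lemma~\ref{lem:interior}, this is less than $\frac{n-1}{n+1}w(t)$. Cauchy's
formula gives the first inequality in \eqref{eq:main-per}.

For the area we use the theorem of Dalla and Larman~\cite{DallaLarman}: for every
$n\geq3$, the ratio $\E|\Kin|/|K|$ is at most its value for a triangle. That value is
known~\cite{Buchta}, and we obtain
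\[
 \frac{\E\,|\Kin|}{|K|}\leq1-\frac2{n+1}\sum_{j=1}^n\frac1j.
\]
It remains to note that $2\sum_{j\leq n}1/j>4-2^{2-n}$. For $n=3$ this reads
$\frac{11}3>\frac72$, and for $n\geq4$ the left-hand side exceeds $4$.
\end{proof}

\begin{remark}[random lines]
Choose a line meeting $K$ according to the normalized motion-invariant measure
$\dd\xi\dd t/P$. Let $\xi_{\mathrm{in}}$ and $\xi_{\mathrm{bd}}$ be the fractions of
area and of perimeter on one side of it. Then, for every continuous concave
symmetric $k$,
\[
 \E\,k(\xi_{\mathrm{in}})\leq\int_0^1k(u)\dd u\leq\E\,k(\xi_{\mathrm{bd}}).
\]
Indeed, we may assume $k(0)=0$. The first inequality is Lemma~\ref{lem:interior}.
The second follows from \eqref{eq:chord} and \eqref{eq:c-crofton}, since $k$ is a
uniform limit of nonnegative combinations of the functions $k_\beta$. Thus, in the
convex order, a random line divides the perimeter more evenly, and the area less
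evenly, than a uniform point divides a segment. The Zaporozhets--Tarasov inequality
is the case $k(u)=u(1-u)$.
\end{remark}

\section{Conclusion}\label{sec:conclusion}

In the plane, the boundary sample has the larger mean perimeter and the larger mean
area for every sample size and every convex body. For the perimeter, the ratio of
the two means can be arbitrarily close to one. For the area, the two means are
separated by a gap that depends only on $n$.

Three questions are not settled here. First, we do not treat general separately
convex functions of the sample, nor higher moments of perimeter and area. In this
respect the question of~\cite{Kukushkin} on the centroid condition is answered only
for the means of the two classical functionals.

Second, our perimeter estimate uses an average over all directions. For two points
the comparison is known in each direction separately~\cite{Kukushkin,Shen1}. It would
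be interesting to know whether $M_r(\mu_{\mathrm{bd}})$ always contains a translate of
the trimmed region of the interior measure. This would give the directional
statement for all $n$.

Finally, the perimeter comparison has no direct analogue in space, since it already
fails there for two points~\cite{Shen1,Lotnikov2026}. The best lower bound for the
mean volume of the convex hull of $n$ boundary points in $\R^d$ is a natural next
problem. The decomposition into chords is still available, but the linear formula
of Lemma~\ref{lem:graphs} is not.

\appendix
\section{Proof of Lemma~\ref{lem:trimmed}}\label{app:trimmed}

\step{Step 1: the curve lies in the region.}
Taking for $\varphi$ the indicator of the arc $\zeta([s,s+r])$ shows that
$\zeta_r(s)\in M_r(\mu)$. The velocity
\[
 \zeta_r'(s)=\frac{\zeta(s+r)-\zeta(s)}r
\]
is continuous and never vanishes. A closed $C^1$ curve with this property cannot lie
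on a line. Hence $M_r(\mu)$ has nonempty interior.

\step{Step 2: the curve lies on the boundary.}
Fix $s$. Let $e$ be the vector $\zeta_r'(s)$ rotated clockwise by a right angle, and
put $\xi=\langle\zeta(s),e\rangle=\langle\zeta(s+r),e\rangle$. Since $K$ is convex and
$\zeta$ runs counterclockwise, $\langle\zeta,e\rangle\geq\xi$ on $[s,s+r]$ and
$\langle\zeta,e\rangle\leq\xi$ on $[s+r,s+1]$. By the equality case noted after
\eqref{eq:support}, the point $\zeta_r(s)$ maximizes $\langle\cdot,e\rangle$ on
$M_r(\mu)$. So it is a boundary point with outer normal $e$. Consequently $\zeta_r$
moves along $\partial M_r(\mu)$ counterclockwise with nonzero speed, and it makes a
positive integer number of turns during one period.

\step{Step 3: there is only one turn.}
Let $t$ be regular and $x(s)=\langle\zeta(s),e_t\rangle$. On $\R/\mathbb Z$, this
function strictly increases on one arc and strictly decreases on the complementary
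arc. If $x(s+r)=x(s)$, then $[s,s+r]$ is a sublevel set or a superlevel set of $x$.
Exactly one set of each kind has length $r$. Hence $\langle\zeta_r,e_t\rangle$ has at
most two critical points per period. Each turn around $\partial M_r(\mu)$ contributes
a maximum and a minimum, so there is exactly one turn. \qed

\end{document}
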